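\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\ord{\operatorname{ord}}
\def\Res{\operatorname{Res}}
\def\disc{\operatorname{disc}}
\def\e{\varepsilon}

\begin{document}
\title{A Linear Bound for the Zsigmondy Set of an Algebraic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be an algebraic number of degree $d$, neither zero nor a root of
unity. We prove that at most $(\frac12+o(1))d$ terms of the sequence
$\gamma^n-1$ lack a primitive divisor. When no conjugate of $\gamma$ lies on the
unit circle the bound falls to $d^{3/4+o(1)}$. If the ramification indices are
also small it falls to $d^{1/2+o(1)}$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Few facts about integer sequences have been put to work as often as the
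observation that $2^n-1$ keeps acquiring new prime factors. Unless $n$ is $1$
or $6$, the $n$th term is divisible by a prime which divides no earlier one.
Zsigmondy \cite{zsig} proved the corresponding statement for $a^n-b^n$, and Bilu,
Hanrot and Voutier \cite{bhv} found all the exceptions for Lucas and Lehmer
sequences. The size of the new primes is still under study \cite{jaswal,stewart13}.
All of this takes place in fields of degree one or two. Here we let the degree
grow.

Let $\gamma$ be an algebraic number of degree $d$, neither zero nor a root of
unity. A prime ideal $\mathfrak p$ of $\mathbb Q(\gamma)$ is a {\it primitive
divisor} of $\gamma^n-1$ if $\gamma$ is a unit at $\mathfrak p$ and has order
exactly $n$ modulo $\mathfrak p$. Write
$$
P_n=\prod_{\mathfrak p\ \mathrm{primitive}}
(N\mathfrak p)^{\ord_{\mathfrak p}(\gamma^n-1)}
\qquad\mbox{and}\qquad
Z(\gamma)=\{n\ge1: P_n=1\}.
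$$
Thus $Z(\gamma)$, the {\it Zsigmondy set}, records the terms with no primitive
divisor. Schinzel \cite{schinzel} proved that it is bounded in terms of $d$ alone.
Stewart \cite{stewart77} showed that its elements are at most
$\max\{2(2^d-1),\exp(452)d^{67}\}$, and Bilu and Luca \cite{bl} obtained
$\max\{2^{d+1},10^{30}d^9\}$.

These results leave open how many exceptions there can really be. We know of no
bound in print for $|Z(\gamma)|$ better than the exponential ones just quoted.
More is known about a subset. If $\gamma$ is an algebraic integer, every $n$ for
which the cyclotomic value $\Phi_n(\gamma)$ is a unit belongs to $Z(\gamma)$. For
a unit $\gamma$, Silverman \cite{silverman} bounded the number of such $n$ by
$O(d^{1+0.7/\log\log d})$. Stewart \cite{stewart12} bounded the length of the
initial run of units $\gamma-1,\gamma^2-1,\dots$ by
$O(d(\log d)^4/(\log\log d)^3)$. Our first theorem gives a bound smaller than
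either of these for the whole Zsigmondy set.

Throughout, $M(\gamma)$ denotes the Mahler measure of $\gamma$, and $2s$ denotes
the number of its conjugates on the unit circle. So $s\le d/2$. If $s>0$ then
$\gamma$ is conjugate to $1/\gamma$, which forces $d$ to be even.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that
\begin{equation}\label{mainbound}
|Z(\gamma)|\le s+c\,d^{3/4}(\log 3d)^c.
\end{equation}
More generally, for $0<\e\le1$, the same bound holds for the number of $n$ with
$$
P_n\le M(\gamma)^{(1-\e)\varphi(n)},
$$
where $c$ now depends upon $\e$.
\end{theorem}

In particular $|Z(\gamma)|\le(\frac12+o(1))d$ always, and
$|Z(\gamma)|\le d^{3/4+o(1)}$ when $d$ is odd. The exponent $3/4$ is due to highly
ramified primes. Without them we reach the correct exponent.

\begin{theorem}\label{tame}
Suppose every prime of $\mathbb Q(\gamma)$ has ramification index at most $e$.
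Then, for an absolute constant $c$,
$$
|Z(\gamma)|\le s+c\,(ed)^{1/2}(\log 3d)^c.
$$
There are numbers $\gamma$ of arbitrarily large degree with $s=0$, $e\le c\log d$
and $|Z(\gamma)|\ge\lfloor\sqrt d\rfloor$.
\end{theorem}

Both theorems are unconditional and their constants are effective.

The main work concerns the primes $p$ dividing $n$. If $\gamma$ is $p$-adically
close to an $n$th root of unity, then the local Galois group forces powers of its
conjugates to be close to one another, and a discriminant limits how often that
can happen. The use of Frobenius in this way goes back to Dobrowolski \cite{dob},
and the use of inertia to Amoroso and Dvornicich \cite{ad}; compare also Tate and
Voloch \cite{tv}. At the infinite place we use a simple form of the energy
inequality of Favre and Rivera-Letelier \cite{frl}. We combine it with the
repulsion of conjugates from the unit circle, which rests on ideas of Mahler
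\cite{mahler} and Mignotte \cite{mignotte} and was exploited by Dimitrov and
Habegger \cite{dh}. The idea of allowing each conjugate or place its own few
exceptions appears in Silverman's paper \cite{silverman} and in work of Yap
\cite{yap}.

Section~\ref{howgood} uses examples to test the strength of the theorems.
Section~\ref{sharing} contains the estimates on which both depend, and the two
proofs occupy sections \ref{proofmain} and~\ref{prooftame}. The numbers promised in
Theorem~\ref{tame} are constructed in an appendix.

\section{How good are the bounds?}\label{howgood}

Let $F\in\mathbb Z[x]$ be the primitive minimal polynomial of $\gamma$, and put
$$
R_n=|\Res(F,\Phi_n)|=\prod_{\zeta}|F(\zeta)|,
$$
where $\zeta$ runs over the primitive $n$th roots of unity. By Lemma~\ref{shares}
below, $P_n$ is the largest divisor of $R_n$ prime to $n$.

\subsection{Many exceptions}
Following Mossinghoff, Pinner and Vaaler \cite{mpv}, we perturb a product of
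cyclotomic polynomials. For $d\ge2$, choose $k\ge1$ so that
$$
F(x)=2x^k\prod_{n\le\sqrt d}\Phi_n(x)-1
$$
has degree $d$. Read backwards, $F$ is an Eisenstein polynomial at $2$, so it is
irreducible. Its extreme coefficients are $2$ and $-1$, so $s=0$. Clearly $R_n=1$
for all $n\le\sqrt d$. Hence the exponent $3/4$ in \eqref{mainbound} cannot be
replaced by anything below $1/2$.

\subsection{Large resultants}
One usually finds a primitive divisor by showing that $R_n$ is large and that the
primes dividing $n$ contribute little to it. In large degree the second step can
fail completely. Let $p$ be an odd prime, let $k\ge1$ and $j\ge2$, and take
$$
F(x)=2x^k\Phi_p(x)-p^j.
$$
This is irreducible for the same reason as before. All its roots lie outside the
unit circle, so $M(\gamma)=p^j$ and $R_p=M(\gamma)^{\varphi(p)}$. The resultant has
its full expected size, and yet $P_p=1$. So no lower bound for $R_n$ will prove our
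theorems by itself.

\subsection{What is left}
We do not determine the largest possible size of $Z(\gamma)$ in degree $d$. It lies
between $\lfloor\sqrt d\rfloor$ and $(\frac12+o(1))d$. The term $s$ allows for each
pair of conjugates on the unit circle to lie extremely close to its own root of
unity. That seems most unlikely to happen, but we cannot exclude it.

\section{Sharing out the resultant}\label{sharing}

The later sections need only the notation set up here, Lemmas \ref{shares},
\ref{special} and~\ref{range}, and Propositions \ref{fixedq}, \ref{fixedm}
and~\ref{infinite}.

Put
$$
\mu=\log M(\gamma)=d\,h(\gamma)\qquad\mbox{and}\qquad L=\mu+\log 3d,
$$
where $h$ is the absolute logarithmic Weil height. Constants implied by $\ll$ are
absolute. Dobrowolski's theorem \cite{dob}, together with the trivial bound
$M(\gamma)\ge2$ for non-integral $\gamma$, gives
\begin{equation}\label{dobro}
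\mu\gg(\log3d)^{-3},\qquad\mbox{so that}\qquad L\ll\mu(\log3d)^4.
\end{equation}
Mahler's inequality \cite{mahler} implies that, for $G\in\mathbb Z[x]$ of degree
$r\ge1$ with distinct roots,
\begin{equation}\label{mahler}
0\le\log|\disc G|\le 2r\log M(G)+r\log r.
\end{equation}

\subsection{The share of a place}
For a prime $p$, normalize the absolute value on $\overline{\mathbb Q}_p$ by
$|p|_p=1/p$, and put
$$
\lambda_p(x,y)=-\log\frac{|x-y|_p}{\max\{1,|x|_p\}\max\{1,|y|_p\}}\ge0 .
$$
If $x,y,z$ are units and $u\ge1$ is an integer then
\begin{equation}\label{ultra}
\lambda_p(x,z)\ge\min\{\lambda_p(x,y),\lambda_p(y,z)\},\qquad
\lambda_p(x^u,y^u)\ge\lambda_p(x,y).
\end{equation}
Let $G,H\in\mathbb Z[x]$ be primitive and suppose $GH$ has distinct roots. By
Gauss's lemma,
\begin{equation}\label{gauss}
-\log|\Res(G,H)|_p=\sum_{x,y}\lambda_p(x,y),\qquad
-\log|\disc G|_p=\sum_{x\ne x'}\lambda_p(x,x'),
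\end{equation}
where $x,x'$ run over the roots of $G$ and $y$ over those of $H$.

We write $\gamma_1,\dots,\gamma_d$ for the roots of $F$, in
$\overline{\mathbb Q}_p$ or in $\mathbb C$ according to the place under
discussion. In the complex case, put $\beta_i=\gamma_i$ if $|\gamma_i|\le1$ and
$\beta_i=1/\overline{\gamma}_i$ otherwise. Define the {\it shares}
$$
S_p(n)=\sum_{i=1}^d\sum_\zeta\lambda_p(\gamma_i,\zeta),\qquad
S_\infty(n)=-\sum_{i=1}^d\sum_\zeta\log|1-\beta_i\overline\zeta|,
$$
with $\zeta$ running over the primitive $n$th roots of unity.

\begin{lemma}\label{shares}
The integer $P_n$ is the largest divisor of $R_n$ prime to $n$, and
$$
\log P_n=\varphi(n)\mu-S_\infty(n)-\sum_{p\mid n}S_p(n).
$$
\end{lemma}

\begin{proof}
By \eqref{gauss}, $S_p(n)=\ord_p(R_n)\log p$. Suppose $p\nmid n$, so that the $n$th
roots of unity have distinct residues. Then $\sum_\zeta\lambda_p(\gamma_i,\zeta)$
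equals $-\log|\gamma_i^n-1|_p$ if $\gamma_i$ is a unit whose residue has order $n$,
and is zero otherwise. Summing over $i$ gives $S_p(n)=\ord_p(P_n)\log p$. If
$p\mid n$ then $p\nmid P_n$, since multiplicative orders in characteristic $p$ are
prime to $p$. Finally, in $\mathbb C$ we have
$|\gamma_i-\zeta|=\max\{1,|\gamma_i|\}\,|1-\beta_i\overline\zeta|$, whence
$\log R_n=\varphi(n)\mu-S_\infty(n)$.
\end{proof}

The lemma tells us what has to be counted.

\vskip0.1in
\begin{center}
\begin{minipage}[c]{4.5in}
{\bf An index $n$ can be exceptional only if one place, either the infinite place
or a prime dividing $n$, takes a large share of $\varphi(n)\mu$. It suffices to show
that large shares are rare.}
\end{minipage}
\end{center}
\vskip0.1in

\subsection{Collisions between powers}
For positive integers $u\mid v$, put
$$
C_p(u,v)=\sum_{\substack{1\le i,j\le d\\ \gamma_j^u\ne\gamma_i^v}}
\lambda_p(\gamma_j^u,\gamma_i^v).
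$$
When $u<v$ no pair is omitted, because $\gamma^u$ and $\gamma^v$ have different
heights.

\begin{lemma}\label{collide}
For $u\mid v$ we have $\sum_pC_p(u,v)\le4vdL$.
\end{lemma}

\begin{proof}
Let $F_u$ be the primitive minimal polynomial of $\gamma^u$, and put
$g_u=[\mathbb Q(\gamma):\mathbb Q(\gamma^u)]\le u$. Then $F_u$ has degree $d/g_u$
and $\log M(F_u)=u\mu/g_u$. Each of its roots occurs $g_u$ times among the
$\gamma_j^u$. If $u=v$ then \eqref{gauss} and \eqref{mahler} give
$$
\sum_pC_p(u,u)=g_u^2\log|\disc F_u|\le2ud\mu+g_ud\log d\le2udL.
$$
Suppose $u<v$, and note that $g_u\le g_v\le(v/u)g_u$. The product $F_uF_v$ has
distinct roots and degree at most $2d/g_u$, and its discriminant is divisible by
$\Res(F_u,F_v)^2$. Therefore
\begin{align*}
\sum_pC_p(u,v)&=g_ug_v\log|\Res(F_u,F_v)|\\
&\le2dg_v\left(\frac{u\mu}{g_u}+\frac{v\mu}{g_v}+\frac12\log2d\right)
\le4vd\mu+vd\log2d.\qedhere
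\end{align*}
\end{proof}

Call a prime $p$ {\it special} if $p=2$, or if the ratio of two distinct conjugates
of $\gamma$ is a root of unity of $p$-power order. Call it {\it ordinary}
otherwise.

\begin{lemma}\label{special}
There are at most $1+\log_2d$ special primes.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_t$ be distinct odd special primes. For each $j$ there is an
automorphism $\sigma_j$ of $\overline{\mathbb Q}$ with $\sigma_j\gamma=\xi_j\gamma$,
where $\xi_j\ne1$ has $p_j$-power order. Given $J\subseteq\{1,\dots,t\}$, compose the
$\sigma_j$ with $j\in J$, in any order. The result sends $\gamma$ to $\xi\gamma$,
where $\xi$ is a product of one conjugate of $\xi_j$ for each $j\in J$. The order of
$\xi$ determines $J$, so $2^t\le d$.
\end{proof}

\subsection{The primes dividing the index}\label{finite}
Fix a prime $p$. For each $i$ such that $\gamma_i\in\overline{\mathbb Q}_p$ is a
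unit, write
$$
\gamma_i=\omega_ix_i,
$$
where $\omega_i$ is a root of unity of order $m_i$ prime to $p$, and $|x_i-1|_p<1$.
The remaining $i$ contribute nothing to $S_p(n)$ and will be ignored. Let $q>1$ be a
power of $p$ and suppose $p\nmid m$. A primitive $qm$th root of unity is a product
$\omega\xi$ of roots of unity of orders $m$ and $q$, and it is congruent to
$\gamma_i$ exactly when $\omega=\omega_i$. Hence
\begin{equation}\label{local}
S_p(qm)=-\sum_{m_i=m}\log|\Phi_q(x_i)|_p.
\end{equation}

With $\xi$ running over the primitive $q$th roots of unity, put
$$
\delta_i=\max_\xi\lambda_p(x_i,\xi),\qquad
w_i=\min\left\{1,\frac{\varphi(q)\lambda_p(x_i,1)}{\log p}\right\}.
$$
We claim that
\begin{equation}\label{split}
S_p(qm)\le\sum_{m_i=m}(\delta_i+w_i\log q).
\end{equation}
Recall that $\lambda_p(\xi,1)=\log p/\varphi(q)$. If $w_i<1$ then
$|x_i-\xi|_p=|x_i-1|_p$ for every $\xi$, so $-\log|\Phi_q(x_i)|_p=w_i\log p$. If
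$w_i=1$, let $\xi$ attain the maximum $\delta_i$. Every other primitive root $\xi'$
has $|x_i-\xi'|_p\ge|\xi-\xi'|_p$, and the product of the $|\xi-\xi'|_p$ is at least
$|q|_p$. So $-\log|\Phi_q(x_i)|_p\le\delta_i+\log q$, and \eqref{split} follows.

The inertia group of $\overline{\mathbb Q}_p/\mathbb Q_p$ fixes $\omega_i$ and
permutes the primitive $q$th roots of unity transitively. It also preserves
$\lambda_p$ and permutes the roots of $F$. Consequently:
\begin{equation}\label{inertia}
\mbox{for every $i$ and every $\xi$, some $j$ has }
\lambda_p(\gamma_j,\omega_i\xi)=\delta_i.
\end{equation}
We use this twice. Raising to the power $q$ removes $\xi$ and gives a bound for all
$m$ at once. Raising to the power $m$ removes $\omega_i$ and gives a bound for all
odd $p$ at once.

\begin{proposition}\label{fixedq}
Let $q>1$ be a power of $p$. Put $\kappa_p=1$ if $p$ is ordinary and
$\kappa_p=\min\{p,d+1\}$ if $p$ is special. Then
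$$
\sum_{m:\ p\nmid m}S_p(qm)\le12\kappa_pdL+2d\log q.
$$
\end{proposition}

\begin{proof}
Let $I$ be the set of $i$ with $\delta_i>\log p$. By \eqref{split}, it is enough to
prove that $\sum_{i\in I}\delta_i\le12\kappa_pdL$. We may assume $I$ is not empty.

Take $i\in I$. Distinct $q$th roots of unity satisfy
$\lambda_p(\xi,\xi')\le\log p$, so different $\xi$ require different $j$ in
\eqref{inertia}. By \eqref{ultra}, we obtain a set $J_i$ of $\varphi(q)$ indices,
which we may take to include $i$, with
\begin{equation}\label{Ji}
\lambda_p(\gamma_j^q,\omega_i^q)\ge\delta_i\qquad(j\in J_i).
\end{equation}
In particular $\varphi(q)\le d$, so $p\le d+1$.

Suppose $p$ is ordinary. Then the $\gamma_j^q$ are distinct, and
$\lambda_p(\gamma_j^q,\gamma_i^q)\ge\delta_i$ for the $\varphi(q)-1\ge q/3$ indices
$j\ne i$ in $J_i$. By Lemma~\ref{collide},
$$
\frac q3\sum_{i\in I}\delta_i\le C_p(q,q)\le4qdL.
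$$

Suppose $p$ is special. Apply to \eqref{Ji} a Frobenius automorphism of
$\overline{\mathbb Q}_p$, which sends $\omega_i$ to $\omega_i^p$. This produces
$\varphi(q)\ge q/2$ indices $j$ with
$\lambda_p(\gamma_j^q,\omega_i^{pq})\ge\delta_i$. Also
$\lambda_p(\gamma_i^{pq},\omega_i^{pq})\ge\delta_i$, so these $j$ satisfy
$\lambda_p(\gamma_j^q,\gamma_i^{pq})\ge\delta_i$. Hence
$$
\frac q2\sum_{i\in I}\delta_i\le C_p(q,pq)\le4pqdL,
$$
which suffices because $\kappa_p=p$ here.
\end{proof}

\begin{proposition}\label{fixedm}
Let $q>1$ be a power of an odd prime $p$, and suppose $p\nmid m$. Then
$$
S_p(qm)\le C_p(m,2m)+\bigl(q\,C_p(m,2m)\bigr)^{1/2}\log q.
$$
\end{proposition}

\begin{proof}
Suppose $m_i=m$, and let $\xi$ attain the maximum $\delta_i$. As $p$ is odd, $\xi^2$
is also a primitive $q$th root of unity. By \eqref{inertia}, some $j$ has
$\lambda_p(\gamma_j,\omega_i\xi^2)=\delta_i$. Comparing both $\gamma_j^m$ and
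$\gamma_i^{2m}$ with $\xi^{2m}$, we find
$\lambda_p(\gamma_j^m,\gamma_i^{2m})\ge\delta_i$. Thus
$$
\sum_{m_i=m}\delta_i\le C_p(m,2m).
$$
Next, whenever $m_i=m_j=m$, we have
$$
\lambda_p(\gamma_j^m,\gamma_i^{2m})=\lambda_p(x_j^m,x_i^{2m})
\ge\min\{\lambda_p(x_i,1),\lambda_p(x_j,1)\}\ge\frac{w_iw_j}{q}.
$$
Summing gives $\bigl(\sum_{m_i=m}w_i\bigr)^2\le q\,C_p(m,2m)$. Insert both bounds in
\eqref{split}.
\end{proof}

\subsection{The infinite place}
Conjugates which are off the unit circle cannot, in total, come very close to it.

\begin{lemma}\label{repel}
We have
$$
\sum_{|\beta_i|<1}\log\frac1{1-|\beta_i|}\le8dL.
$$
\end{lemma}

\begin{proof}
Let $G=F$ if $\gamma$ is conjugate to $1/\gamma$, and $G=x^dF(1/x)F(x)$ otherwise.
Then $G$ has degree $r\le2d$ and $\log M(G)\le2\mu$. Its roots are distinct and are
permuted by $z\mapsto1/\overline z$. Form the Vandermonde matrix of the roots and
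divide the row of $z$ by $\max\{1,|z|\}^{r-1}$. The entries now have absolute value
at most $1$, and the determinant has absolute value
$|\disc G|^{1/2}M(G)^{1-r}\ge M(G)^{-r}$.

If $z=t\omega$ is a root with $0<t<1$ and $|\omega|=1$, the rows of $z$ and
$1/\overline z$ have entries $t^j\omega^j$ and $t^{r-1-j}\omega^j$, for $0\le j<r$.
Subtracting the second row from the first leaves entries of absolute value at most
$r(1-t)$. Do this for all such $z$, of which there are at most $r/2$. Hadamard's
inequality then gives
$$
\sum_{|z|<1}\log\frac1{1-|z|}\le r\log M(G)+r\log r\le4dL.
$$
Each $\beta_i$ is a root of $G$, and no root arises from more than two $i$.
\end{proof}

\begin{proposition}\label{infinite}
Let $X\ge3d$. There is a set $\mathcal E$ of at most $s$ integers with the following
property. If $\mathcal N$ is any set of positive integers $n\le X$ disjoint from
$\mathcal E$, and $D=\sum_{n\in\mathcal N}\varphi(n)$, then
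$$
\sum_{n\in\mathcal N}S_\infty(n)\le C(\mu+\log X)\bigl(d+\sqrt{dD}\bigr),
$$
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Distinct roots of unity of order at most $X$ are at least $4X^{-2}$ apart. So each
$\beta_i$ lies within $X^{-2}$ of at most one of them. Let $\mathcal E$ consist of
the orders which arise in this way from the $\beta_i$ on the unit circle. Complex
conjugates give the same order, so $|\mathcal E|\le s$.

Put $\theta=X^{-4}$ and $\rho=1-\theta$. On the closed unit disc, define
$$
K(z,w)=-\log|1-\rho z\overline w|
=\operatorname{Re}\sum_{k\ge1}\frac{\rho^k}{k}z^k\overline w^{\,k}.
$$
For $|y|\le1$ we have $|1-\rho y|^2-\rho|1-y|^2=\theta(1-\rho|y|^2)\ge0$. It follows
that
\begin{equation}\label{kernel}
K(z,w)\le\theta-\log|1-z\overline w|;\qquad\mbox{also}\qquad K(z,z)\le4\log X.
\end{equation}

Let $\zeta,\zeta'$ run over the $D\le X^2$ roots of unity with order in
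$\mathcal N$. The product of $|1-\zeta\overline{\zeta'}|=|\zeta-\zeta'|$ over
$\zeta\ne\zeta'$ is a positive integer. So \eqref{kernel} gives
$$
\sum_{\zeta,\zeta'}K(\zeta,\zeta')\le D^2\theta+4D\log X\ll D\log X.
$$
Since $|z-w|\le|1-z\overline w|$ on the closed unit disc, we have
$$
|\gamma_i-\gamma_j|\le\max\{1,|\gamma_i|\}\max\{1,|\gamma_j|\}\,
|1-\beta_i\overline\beta_j|,
$$
with equality when just one of the two roots is outside the disc. Hence
$1\le|\disc F|\le M(\gamma)^{2d}\prod_{i\ne j}|1-\beta_i\overline\beta_j|$, and
\eqref{kernel} gives
$$
\sum_{i,j}K(\beta_i,\beta_j)\le2d\mu+d^2\theta+4d\log X\ll d(\mu+\log X).
$$
The Cauchy--Schwarz inequality, applied to the series for $K$, now yields
\begin{equation}\label{cs}
\Bigl|\sum_{i,\zeta}K(\beta_i,\zeta)\Bigr|\ll(\mu+\log X)\sqrt{dD}.
\end{equation}

It remains to remove $\rho$. From $|1-\rho y|\le|1-y|+\theta$ we get
$$
-\log|1-\beta_i\overline\zeta|\le K(\beta_i,\zeta)
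+\log\left(1+\frac{\theta}{|\beta_i-\zeta|}\right).
$$
The last term, summed over the pairs with $|\beta_i-\zeta|>X^{-2}$, is at most
$dDX^{-2}\le d$. Each $i$ belongs to at most one other pair, and then $|\beta_i|<1$
by the choice of $\mathcal E$. Such a pair contributes at most
$\log\bigl(2/(1-|\beta_i|)\bigr)$. By Lemma~\ref{repel} these contributions total at
most $9dL$. Together with \eqref{cs}, this proves the proposition.
\end{proof}

\subsection{A range for the index}
Fix $0<\e\le1$, and call $n$ {\it deficient} if $\log P_n\le(1-\e)\varphi(n)\mu$.
For $\e=1$ this just says that $n\in Z(\gamma)$. By Lemma~\ref{shares}, a deficient
$n$ satisfies
\begin{equation}\label{deficient}
S_\infty(n)+\sum_{p\mid n}S_p(n)\ge\e\varphi(n)\mu.
\end{equation}
To choose $X$ in Proposition~\ref{infinite} we need a crude bound for $n$. We use the
theorem of Baker and W\"ustholz \cite{bw} for two logarithms. Let
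$\alpha_1,\alpha_2$ be nonzero elements of a number field of degree $d$ in
$\mathbb C$, let $b_1,b_2\in\mathbb Z$, and suppose
$\Lambda=b_1\log\alpha_1+b_2\log\alpha_2\ne0$. Then, for an absolute constant $C'$,
\begin{equation}\label{baker}
\log|\Lambda|\ge-C'd^2(\log3d)H_1H_2\log\max\{3,|b_1|,|b_2|\},
\end{equation}
where $H_j=\max\{d\,h(\alpha_j),|\log\alpha_j|,1\}$.

\begin{lemma}\label{range}
There is a constant $c_0\ge3$, depending only upon $\e$, such that every deficient
$n$ is at most $c_0d^4$.
\end{lemma}

\begin{proof}
Each $\beta_i$ has degree $d$ and height $\mu/d$, and is not a root of unity.
Suppose $|1-\beta_i^k|\le1/2$. The principal logarithm of $\beta_i^k$ is then a
nonzero form $k\log\beta_i-b\log(-1)$, with $|b|\le k+1$ and $|\log\beta_i|\le4$, of
absolute value at most $2|1-\beta_i^k|$. So \eqref{baker} shows that
$$
\bigl|\log|1-\beta_i^k|\bigr|\ll d^2L(\log3d)(\log3k),
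$$
and this bound is trivial if $|1-\beta_i^k|>1/2$. By M\"obius inversion,
$$
|S_\infty(n)|\le\sum_i\sum_{k\mid n}\bigl|\log|1-\beta_i^k|\bigr|
\ll d^3L(\log3d)\,\tau(n)\log3n,
$$
where $\tau$ is the divisor function. Proposition~\ref{fixedq} gives
$\sum_{p\mid n}S_p(n)\ll d^2L\log3n$. Hence \eqref{deficient} and \eqref{dobro} imply
$$
\e\,n^{4/5}\ll\frac{\e\varphi(n)}{\tau(n)\log3n}\ll d^3(\log3d)^5,
$$
and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

From now on, $A\lesssim B$ means that $A\le c(\log3d)^cB$ for some $c$ depending
only upon $\e$. Put $X=c_0d^4$. Then $\log X\lesssim1$, while \eqref{dobro} gives
$1\lesssim\mu$ and $L\lesssim\mu$. We often use the fact that a set of positive
integers with sum $T$ has at most $\sqrt{2T}$ elements.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be deficient, so that $n\le X$. If $n$ has $\nu$ distinct prime factors then
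$n/\varphi(n)\le\nu+1\le\log_2(2X)$. Therefore one of the $\nu+1$ terms on the left
of \eqref{deficient} is at least
\begin{equation}\label{eta}
\eta n\mu,\qquad\mbox{where }\eta=\frac{\e}{(\log_22X)^2}.
\end{equation}
Choose such a term, and say that $n$ is {\it charged} to the corresponding place.
Note that $1\lesssim\eta$. When $n$ is charged to a prime $p$, write $n=qm$, where
$q>1$ is a power of $p$ and $p\nmid m$. There are four cases.

\smallskip
{\bf Case (a): $n$ is charged to the infinite place.}
Set aside the at most $s$ elements of the set $\mathcal E$ in
Proposition~\ref{infinite}, and let $T$ be the sum of the other $n$ in this case. The
proposition gives
$$
\eta\mu T\ll(\mu+\log X)\bigl(d+\sqrt{dT}\bigr).
$$
So $T\lesssim d+\sqrt{dT}$, whence $T\lesssim d$. The number of these other $n$ is
$\lesssim d^{1/2}$.

\smallskip
{\bf Case (b): $n$ is charged to a special prime.}
For any fixed prime power $q\le X$, Proposition~\ref{fixedq} and \eqref{eta} give
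\begin{equation}\label{summ}
\sum_{m:\ qm\ \mathrm{charged\ to}\ p}m\ \lesssim\ \frac{\kappa_pd}{q}.
\end{equation}
Since $\kappa_p\le q$, each $q$ occurs with $\lesssim d^{1/2}$ values of $m$. By
Lemma~\ref{special}, the special primes have $\lesssim1$ powers $q\le X$ between
them. So this case accounts for $\lesssim d^{1/2}$ indices.

\smallskip
{\bf Case (c): $n$ is charged to an ordinary prime and $m>d^{1/4}$.}
Here $\kappa_p=1$. By \eqref{summ}, each $q$ occurs with $\lesssim d^{3/4}/q$ such
values of $m$. Summing over $q\le X$ gives $\lesssim d^{3/4}$ indices.

\smallskip
{\bf Case (d): $n$ is charged to an ordinary prime and $m\le d^{1/4}$.}
Ordinary primes are odd, so Proposition~\ref{fixedm} and \eqref{eta} show that
$$
C_p(m,2m)\ge\min\left\{\frac{\eta n\mu}{2},\
\frac{(\eta n\mu)^2}{4q(\log q)^2}\right\}.
$$
As $q\le n$ and $1\lesssim\mu$, this gives $qm\mu\lesssim C_p(m,2m)$. Now fix $m$ and
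sum over the $q$ which occur with it. Each prime has at most $\log_2X$ powers
$1<q\le X$, so Lemma~\ref{collide} yields
$$
m\mu\sum_qq\ \lesssim\ \sum_pC_p(m,2m)\le8mdL.
$$
Thus $\sum_qq\lesssim d$, and each $m$ occurs with $\lesssim d^{1/2}$ values of $q$.
This case accounts for $\lesssim d^{3/4}$ indices.

\smallskip
Adding the four cases bounds the number of deficient $n$ as required. Taking $\e=1$
gives \eqref{mainbound}.
\end{proof}

\section{Proof of Theorem \ref{tame}}\label{prooftame}

Once $q$ is larger than the ramification permits, no single conjugate can be
unusually close to a $qm$th root of unity. A large share must then come from many
conjugates crowded into few residue classes, and the discriminant of $F$ detects
this for all $p$ and $m$ together.

\begin{proof}[Proof of Theorem \ref{tame}]
Take $\e=1$ and keep the notation of section~\ref{proofmain}. Outside $\mathcal E$,
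cases (a) and (b) contribute $\lesssim d^{1/2}$ indices. It remains to count the $n$
charged to ordinary primes. Put
$$
Q=\max\left\{2e,\frac{2\log X}{\eta\mu}\right\}\lesssim e.
$$
By \eqref{summ}, the number of these $n$ with $q\le Q$ is
$$
\lesssim\sum_{q\le Q}(d/q)^{1/2}\lesssim(ed)^{1/2}.
$$

Suppose $q>Q$, so that $\varphi(q)>e$. In the notation of subsection~\ref{finite},
$x_i$ lies in $\mathbb Q_p(\gamma_i,\omega_i)$, which is unramified over
$\mathbb Q_p(\gamma_i)$. Hence
\begin{equation}\label{gap}
\lambda_p(x_i,1)\ge\frac{\log p}{e}>\frac{\log p}{\varphi(q)}.
\end{equation}
It follows that $|x_i-\xi|_p=|1-\xi|_p$ for each primitive $q$th root of unity $\xi$,
and so $|\Phi_q(x_i)|_p=1/p$. Let $t$ be the number of $i$ with $m_i=m$. By
\eqref{local} we have $S_p(n)=t\log p$, and therefore
$$
t\ge\frac{\eta qm\mu}{\log X}\ge2m.
$$
For these $t$ indices, $\omega_i$ takes at most $m$ values. So there are at least
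$t^2/m-t\ge t^2/(2m)$ ordered pairs $i\ne j$ among them with $\omega_i=\omega_j$. By
\eqref{gap}, each such pair has $\lambda_p(\gamma_j,\gamma_i)\ge1/q$. Their
contribution to $C_p(1,1)$ is thus at least
$$
\frac{t^2}{2qm}\ge\frac{\eta^2\mu^2}{2(\log X)^2}\,n.
$$
For a given $p$, different values of $m$ use different pairs, and each $m$ occurs
with at most $\log_2X$ powers $q$. If $T$ is the sum of the indices under
consideration, Lemma~\ref{collide} now gives
$$
\mu^2T\lesssim\sum_pC_p(1,1)\le4dL.
$$
So $T\lesssim d$, and there are $\lesssim d^{1/2}$ such indices. This proves the upper
bound. The examples are given in section~\ref{examples}.
\end{proof}

\section{Appendix}\label{examples}

We construct the numbers in the last sentence of Theorem~\ref{tame}. Let $d$ be the
product of all the primes up to some $y\ge3$, so that $y\ll\log d$ by Chebyshev's
estimate. Choose a monic $G_0\in\mathbb Z[x]$ of degree $d-1$, with distinct roots,
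which is divisible by $\Phi_n$ for every $n\le\sqrt d$. Put $G=(x-a)G_0$, where the
integer $a$ is neither a root of $G_0$ nor a critical value of the rational function
$x+G_0/G_0'$. Then both $G$ and $G'=G_0+(x-a)G_0'$ have distinct roots.

Let $\Delta=d\,|\disc G'|$. The polynomial $(\Delta V)^dG(x)-1$ is irreducible in
$\mathbb Q[V,x]$: reverse it in $V$ and apply Eisenstein's criterion at a root of $G$.
By Hilbert's irreducibility theorem, there is a positive multiple $U$ of $\Delta$ for
which
$$
F(x)=U^dG(x)-1
$$
is irreducible. Let $\gamma$ be a root. The leading coefficient of $F$ exceeds $1$ and
is prime to the constant term. So $\gamma$ is not a root of unity and is not conjugate
to $1/\gamma$; in particular $s=0$. For $n\le\sqrt d$ we have $R_n=1$, so
$n\in Z(\gamma)$.

To bound the ramification, suppose a generator of $\mathbb Q(\gamma)$ is a root of a
monic polynomial over $\mathbb Z_p$. Its conjugates under inertia all have the same
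residue. So the ramification indices above $p$ are at most the largest multiplicity
of a root of the reduced polynomial.

If $p\nmid U$, apply this to $G-U^{-d}$. Its derivative has distinct roots modulo $p$,
so the multiplicities are at most $2$. If $p\mid U$, apply it to $U^dG(x/U)-1$, which
has $U\gamma$ as a root and reduces to $x^d-1$. Since $d$ is square-free, the
multiplicities are $p\le y$ when $p\mid d$, and $1$ otherwise. Every ramification index
is therefore at most $y\ll\log d$.

\end{document}
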